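\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{{\bf R}}

\begin{document}

\title[gradient estimates on rough domains]{\bf Gradient estimates for the
Dirichlet heat kernel on domains without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first show that the Dirichlet heat kernel of every simply connected planar
domain satisfies
$|\nabla_x \log G(x,y,t)| \le C(\rho(x)^{-1}+t^{-1/2}+d(x,y)/t)$
for all $t>0$, with an absolute constant. Here $\rho$ is the distance to the
boundary and $d$ is the inner distance. The corresponding bounds hold for all
higher derivatives, for Poisson heat kernels, and on all Gromov hyperbolic
domains in $\R^n$, $n\ge3$, which satisfy Hardy's inequality. They come from a
backward Harnack inequality which is not affected by bottlenecks.

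We then show that Hamilton's gradient estimate, with its sharp leading term,
holds for the Dirichlet problem on an arbitrary domain in a complete manifold
with Ricci curvature bounded below. The boundary contributes only the additive
term $C/\rho$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper asks how regular a domain must be for the logarithm of its Dirichlet
heat kernel $G$ to obey the gradient estimates known on closed manifolds. On a
closed manifold one has $|\nabla\log G|\le C(t^{-1/2}+d/t)$ for bounded $t$,
and similar bounds of higher order; see [Sh], [H], [Hs] and [ST]. The Dirichlet
case was taken up by Q. S. Zhang [Z], for bounded $C^2$ domains and bounded
times, with a constant depending on the domain. The estimate in question is
\begin{equation}\label{main}
|\nabla_x\log G(x,y,t)|\le
C\Big(\frac1{\rho(x)}+\frac1{\sqrt t}+\frac{d(x,y)}t\Big).
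\end{equation}
(For $\rho(x)\le\sqrt t$, Theorem 2.1 of [Z] is stated without the last term.
That term is needed, as we explain in Section 4.) More recently the interior
bounds were extended to complete manifolds in [CLW] and to incomplete ones in
[NS]. Those results hold on compact sets of pairs $(x,y)$, and [NS] requires
that almost minimizing paths from $x$ to $y$ stay away from the boundary.

Our main result, proven in Section 2, is that (\ref{main}) holds on {\it every}
simply connected planar domain, for all $x,y,t$, with an absolute constant. In
higher dimensions it holds on every Gromov hyperbolic domain which satisfies
Hardy's inequality. We also obtain all higher derivatives and the Poisson heat
kernel. The theorem may be regarded as a parabolic counterpart of the
Gehring-Hayman theorem [GH].

The method of [Z] rests on the backward Harnack inequality of [FGS] and on two
sided Gaussian bounds. Such tools are now available on inner uniform domains
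([GS], [LS]). Our domains, however, may contain any number of long narrow
passages. A passage of length $l$ and width $\epsilon$ between $x$ and $y$
reduces $G$ by a factor like $e^{-cl/\epsilon}$, and this quantity does not
appear in (\ref{main}). So we cannot bound the gradient by means of the size of
$\log G$. Instead we split the Chapman-Kolmogorov formula into short steps. We
show that a fixed proportion of them are slow steps taken far from the
boundary, and any one such step can be shortened at bounded cost. In counting
these steps we use Ancona's inequality [A2] to make the cost of the passages
cancel.

In Section 3 we drop all assumptions on the domain. Then (\ref{main}) has no
uniform constant, but we show that the estimate of Hamilton [H] survives, with
the same leading term as in $\R^n$. The tool there is an entropy identity from
the theory of Schr\"odinger bridges. Section 4 treats convex domains and gives
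counterexamples. In particular the planar theorem fails for doubly connected
domains, and for simply connected domains in $\R^3$.

Here is our notation. $D$ is a connected open set, $\rho(x)$ is the distance
from $x$ to $\partial D$, and $d(x,y)$ is the infimum of the lengths of curves
in $D$ from $x$ to $y$. The symbol $|\cdot|$ denotes the length of a curve or
the volume of a set. $G(x,y,t)$ is the minimal positive fundamental solution of
$\partial_t-\Delta$ on $D$, and $P_t$ is its semigroup. $Z$ is Brownian motion
with generator $\Delta$, and $\zeta$ is its exit time from $D$. The positive
constants $c,C$ need not be the same at each occurrence, and $X\asymp Y$ means
$cY\le X\le CY$.

We do not characterize the domains on which (\ref{main}) holds, and we do not
know whether Hardy's inequality can be omitted when $n\ge3$. Nor do we treat
the Ricci flow part of [Z], for whose later development see [Ba].

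\section{Log derivative estimates for Dirichlet and Poisson heat kernels on
hyperbolic domains}

Let $D$ be a proper subdomain of $\R^n$, and let $k$ be the quasihyperbolic
distance, defined by the length element $|dz|/\rho(z)$. The domain is called
$\delta$-hyperbolic if each side of each $k$-geodesic triangle lies within
$k$-distance $\delta$ of the union of the other two. It satisfies Hardy's
inequality with constant $A\ge1$ if
\begin{equation}\label{hardy}
\int_D\frac{\psi^2}{\rho^2}\le A\int_D|\nabla\psi|^2,
\qquad\psi\in C_c^\infty(D).
\end{equation}
A simply connected planar domain has both properties, with absolute constants
([BHK], [A1]). Examples in higher dimensions are Lipschitz and NTA domains, and
also tubes and horns, which are not inner uniform.

By a Poisson heat kernel we mean a positive function on $D\times(0,\infty)$
which is a locally uniform limit of functions $c_iG(\cdot,y_i,\cdot)$, with
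$c_i>0$ and $y_i$ tending to the boundary. For a smooth domain the choice
$c_i=1/\rho(y_i)$ gives the usual normal derivative of $G$.

\begin{theorem}\label{thmain}
Let $D$ be a proper subdomain of $\R^n$. Assume that either $n=2$ and $D$ is
simply connected, or $n\ge3$ and $D$ is $\delta$-hyperbolic and satisfies
(\ref{hardy}). Given $x,y\in D$ and $t>0$, put
\[
r=\min\Big\{\rho(x),\ \sqrt t,\ \frac t{d(x,y)}\Big\}.
\]

(a) (backward Harnack inequality). If $|z-x|\le r/2$ and
$t-r^2/2\le s\le t+r^2$, then
\[
G(z,y,s)\le C\,G(x,y,t).
\]

(b) (log derivatives). For all integers $i,j\ge0$ with $i+j\ge1$,
\[
|\partial_t^i\nabla_x^j\log G(x,y,t)|\le C_{i,j}
\Big(\frac1{\rho(x)}+\frac1{\sqrt t}+\frac{d(x,y)}t\Big)^{2i+j}.
\]

(c). Every Poisson heat kernel satisfies (b), with $d(x,y)$ replaced by the
lower limit of the distances from $x$ to the poles which define it.

Apart from $i$ and $j$, the constants depend only on $n,\delta,A$. When $n=2$
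they do not depend on $D$.
\end{theorem}

The proof uses two known results. The first is due to Gehring and Hayman [GH]
in the plane, and to Bonk, Heinonen and Koskela [BHK] in general; see also
[KLM]. The second is due to Ancona [A2], [A3]. For the dependence of its
constants, see [KL].
\medskip

{\it {\bf Theorem GH.} In a $\delta$-hyperbolic domain of $\R^n$, every
$k$-geodesic $\gamma$ from $x$ to $y$ satisfies
$|\gamma|\le C(n,\delta)\,d(x,y)$.}
\medskip

{\it {\bf Theorem A.} Let $X$ be a complete Gromov hyperbolic manifold of
bounded geometry. Let $W$ be a bounded function such that the spectrum of
$-\Delta+W$ has a positive lower bound, and let $\Gamma$ be the Green function
of this operator. Suppose $z,p,w$ are at mutual distance at least $1$, and $p$
is within a bounded distance of a minimizing geodesic from $z$ to $w$. Then
\[
\Gamma(z,w)\asymp\Gamma(z,p)\,\Gamma(p,w),
\]
with constants depending only on the bounds in the hypotheses.}
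\medskip

{\it Remark 2.1.} Steps 1 to 3 below are preparatory. They follow the known
principle that the lifetime of conditioned Brownian motion is governed by the
Whitney balls along a geodesic; see [BC] for the planar case. The backward
Harnack inequality is obtained in Steps 4 and 5.
\medskip

{\bf Proof of Theorem \ref{thmain}.}
\medskip

{\bf Step 1. Green potentials.}

Let $\mathcal H$ be the completion of $C_c^\infty(D)$ in the norm
$\|\nabla\psi\|_2$. Consider a potential $V$ with $0\le V\le(2A\rho^2)^{-1}$.
By (\ref{hardy}),
\begin{equation}\label{half}
2\int V\psi^2\le\int|\nabla\psi|^2,\qquad\psi\in\mathcal H.
\end{equation}
Let $g_V$ be the Green function of $-\Delta-V$ on $D$. For $p\in D$ set
\[
B_p=B(p,\rho(p)/4),\qquad f_p=\rho(p)^{-2}1_{B_p},\qquad
h_V(p,w)=\int g_V(z,w)f_p(z)\,dz .
\]
Thus $h_V(p,\cdot)$ is the solution in $\mathcal H$ of $(-\Delta-V)h=f_p$. We
write $h$ for $h_0$, and note that $h\le h_V$. Testing the equation with its
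solution and using (\ref{hardy}) and (\ref{half}), we get
\begin{equation}\label{energy}
\int\rho^{-2}h_V(p,\cdot)^2\le A\int|\nabla h_V(p,\cdot)|^2\le C\rho(p)^{n-2}.
\end{equation}

If $k(p,w)$ is bounded then $h_V(p,w)\asymp1$. Here the upper bound follows
from (\ref{energy}) and interior estimates. The lower bound follows from
comparison with the ball $B(p,\rho(p))$ and Harnack's inequality. If
$k(p,w)\ge1$, Harnack's inequality gives $h_V(p,w)\asymp\rho(p)^{n-2}g_V(p,w)$.
Consequently $h_V(p,w)$ changes by a bounded factor when either point is moved
a bounded $k$-distance, and
\begin{equation}\label{sym}
\rho(w)^{n-2}h_V(p,w)\asymp\rho(p)^{n-2}h_V(w,p).
\end{equation}

Let $\tilde\rho\asymp\rho$ be Whitney's regularized distance. The metric
$\tilde\rho^{-2}|dz|^2$ is complete and has bounded geometry. Being
bi-Lipschitz to $k$, it is Gromov hyperbolic, and its geodesics stay within a
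bounded distance of those of $k$. The substitution
$\psi=\tilde\rho^{(2-n)/2}\varphi$ turns $-\Delta-V$ into a Schr\"odinger
operator for this metric. The new potential is bounded, and the spectrum has a
positive lower bound by (\ref{hardy}) and (\ref{half}). The Green function is
$(\tilde\rho(z)\tilde\rho(w))^{(n-2)/2}g_V(z,w)$. So Theorem A and the previous
paragraph give, uniformly in $V$,
\begin{equation}\label{ancona}
h_V(z,w)\asymp h_V(z,p)\,h_V(p,w)
\end{equation}
whenever $p$ is within $k$-distance $\delta+1$ of a $k$-geodesic from $z$ to
$w$.

Let $\sigma$ be a $k$-geodesic from $z$ to $z'$. Mark on it the points
$p_0=z,p_1,p_2,\dots$ with $k(z,p_j)=j$, and put $\rho_j=\rho(p_j)$. Since
$\log\rho$ is $1$-Lipschitz for $k$,
\begin{equation}\label{sum}
\sum_{j\ge1}\rho_j\le e\,|\sigma|.
\end{equation}
Put
\[
I_V=\int f_{z'}\,h_V(z,\cdot)\asymp\rho(z')^{n-2}h_V(z,z').
\]
We claim that for all $w\in D$,
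\begin{equation}\label{threeG}
h_V(z,w)\,h_V(z',w)\le C\,I_V\sum_j\rho_j^{2-n}h_V(p_j,w)^2.
\end{equation}
Indeed, complete $\sigma$ to a geodesic triangle with third vertex $w$. As
$\sigma$ is connected, one of its points is within distance $\delta$ of both
other sides. So some $p=p_j$ is within distance $\delta+1$ of all three sides.
By (\ref{ancona}), the left side of (\ref{threeG}) is comparable to
$h_V(z,p)h_V(z',p)h_V(p,w)^2$. By (\ref{ancona}) and (\ref{sym}),
$I_V\asymp\rho(p)^{n-2}h_V(z,p)h_V(z',p)$. This proves the claim.

We also need the decay estimate
\begin{equation}\label{decay}
h(p,w)\le C\Big(1+\frac{|w-p|}{\rho(p)}\Big)^{-(n-1)/2}.
\end{equation}
It suffices to consider $k(p,w)\ge1$. For $n\ge3$ we use
$g_0(p,w)\le C|w-p|^{2-n}$ and $n-2\ge(n-1)/2$. For $n=2$, let $w$ be the image
of $\xi$ under a conformal map from the unit disc to $D$ sending $0$ to $p$.
Koebe's theorems give $|\xi|\ge c$ and $|w-p|\le4\rho(p)(1-|\xi|)^{-2}$. Since
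$2\pi g_0(p,w)=-\log|\xi|\le C(1-|\xi|)$, we again get (\ref{decay}).

It follows that for $R\ge\rho(p)$,
\begin{equation}\label{tail}
\frac1{R^2}\int_{D\cap B(p,2R)}h(p,\cdot)^2+
\int_{D\setminus B(p,2R)}\frac{h(p,\cdot)^2}{\rho^2}
\le C\,\frac{\rho(p)^{n-1}}R.
\end{equation}
For the first term we just integrate (\ref{decay}). For the second, take
$0\le\chi\le1$ with $\chi=0$ on $B(p,R)$, $\chi=1$ outside $B(p,2R)$ and
$|\nabla\chi|\le1/R$. Testing the equation of $h=h(p,\cdot)$ with $\chi^2h$
gives $\int|\nabla(\chi h)|^2=\int|\nabla\chi|^2h^2$. By (\ref{hardy}), the
second term is at most $A$ times the first.
\medskip

{\bf Step 2. A supersolution.}

For $s>0$ let $V_s=(2A)^{-1}\max\{\rho,s\}^{-2}$. We show that
\begin{equation}\label{super}
h_{V_s}(x,y)\le e^{C(1+d(x,y)/s)}\,h(x,y).
\end{equation}

Let $\|\cdot\|$ be the norm of $L^2(D,V_s\,dw)$. By (\ref{energy}) and
(\ref{tail}),
\[
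\rho(p)^{2-n}\|h(p,\cdot)\|^2\le C\min\{1,\rho(p)/s\}.
\]
The same bound holds for $h_V$ when $V=\theta V_s$ and $0\le\theta\le1$. To see
this, note that $\psi=h_V(p,\cdot)-h(p,\cdot)$ solves
$-\Delta\psi=Vh_V(p,\cdot)$. By (\ref{half}),
\[
2\|\psi\|^2\le\int|\nabla\psi|^2\le\|h_V(p,\cdot)\|\,\|\psi\|,
\]
and so $\|h_V(p,\cdot)\|\le2\|h(p,\cdot)\|$.

Now take $z=x$ and $z'=y$ in Step 1. The resolvent identity, (\ref{threeG}),
(\ref{sum}) and Theorem GH give
\[
\begin{aligned}
\frac d{d\theta}\log I_{\theta V_s}
&=\frac1{I_{\theta V_s}}\int V_s\,h_{\theta V_s}(x,\cdot)\,
h_{\theta V_s}(y,\cdot)\\
&\le C\sum_j\min\{1,\rho_j/s\}\le C\Big(1+\frac{d(x,y)}s\Big).
\end{aligned}
\]
Integration over $[0,1]$ proves (\ref{super}).
\medskip

{\bf Step 3. A lower bound with the same factor $h(x,y)$.}

In Steps 3 and 5, $r$ is any number with
\begin{equation}\label{radius}
0<r\le\min\{\rho(x),\ \sqrt t,\ t/d(x,y)\},
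\end{equation}
and $N=t/r^2$. Thus $N\ge1$ and $d(x,y)/r\le N$. We show that
\begin{equation}\label{lower}
G(x,y,t)\ge r^{-n}e^{-CN}h(x,y).
\end{equation}

For $R>0$ let $g^R=\int_0^\infty e^{-\tau/R^2}G(\cdot,\cdot,\tau)\,d\tau$. This
is the Green function of $-\Delta+R^{-2}$. Put $s=R/\Lambda$, where
$\Lambda\ge12$ will be fixed shortly.

First let $\sigma$ be a $k$-geodesic from $z$ to $z'$ with $|\sigma|\le s$ and
$\rho(z)\le2s$. Write
\[
U=h(z,\cdot),\qquad U'=h(z',\cdot),\qquad
v=\int g^R(w,\cdot)f_z(w)\,dw\le U.
\]
Take $0\le\eta\le1$ with $\eta=1$ on $B(z,R)$, $\eta=0$ outside $B(z,2R)$ and
$|\nabla\eta|\le1/R$. The balls $B_z$ and $B_{z'}$ lie in $B(z,2s)$. We test
the equation of $v$ with $\eta U'$, test that of $U'$ with $\eta v$, and
subtract. The result is
\[
I_0-\int f_{z'}v=\frac1{R^2}\int\eta\,vU'+
\int\nabla\eta\cdot(U'\nabla v-v\nabla U').
\]
At a point $w\in D$ with $R\le|w-z|\le2R$ we have $\rho(w)\le3R$, and $B_w$
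does not meet $B(z,2s)$. There $|\nabla\eta|\le3/\rho$, and interior estimates
give $|\nabla v|\le Cv/\rho$ and $|\nabla U'|\le CU'/\rho$. Hence
\[
\begin{aligned}
I_0-\int f_{z'}v
&\le\frac1{R^2}\int_{D\cap B(z,2R)}UU'
+C\int_{D\setminus B(z,R)}\frac{UU'}{\rho^2}\\
&\le CI_0\sum_j\frac{\rho_j}R\le\frac{CI_0}\Lambda .
\end{aligned}
\]
Here we used (\ref{threeG}), then (\ref{tail}) with the radii $2R$ and $R/4$,
and then (\ref{sum}). We fix $\Lambda$ so large that
\begin{equation}\label{short}
\int f_{z'}v\ge I_0/2 .
\end{equation}

Next take $R=\beta r$, where $\beta\le1/2$ will be fixed below. If
$|y-x|\le R$, then (\ref{lower}) follows by comparison with the heat kernel of
$B(x,r)$, because $h\le C$. So let $|y-x|>R$, and put $u=g^R(x,\cdot)$. On a
$k$-geodesic from $x$ to $y$, let $z_0$ be the last point with $|z_0-x|=R$.
Comparison with $B(x,2R)$ gives $u(z_0)\ge cR^{2-n}$. Divide the rest of the
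geodesic into arcs of length at most $s$, by points $z_0,z_1,\dots,z_J=y$. By
Theorem GH we can take $J\le CN/\beta$. For consecutive points $z,z'$ we claim
that
\begin{equation}\label{chain}
u(z')\ge c\,u(z)\,h(z,z').
\end{equation}
If $\rho(z)\ge2s$, this follows from Harnack's inequality on $B(z,2s)$ and
$h\le C$. If $\rho(z)<2s$, then Harnack's inequality and $v\le C$ give
$u\ge c\,u(z)v$ on $B_z$. By the maximum principle this holds on all of $D$.
Integrating against $f_{z'}$, and using (\ref{short}) and Harnack's inequality
on $B_{z'}$, we obtain (\ref{chain}).

Multiply the inequalities (\ref{chain}). By (\ref{ancona}) and
$h(z_0,y)\asymp h(x,y)$,
\begin{equation}\label{resolvent}
g^R(x,y)\ge R^{2-n}e^{-CN/\beta}h(x,y),
\end{equation}
where $C$ does not depend on $\beta$.

To pass from $g^R$ to $G$, observe that for any $l\le\rho(x)$,
\begin{equation}\label{upper}
G(x,w,\tau)\le Cl^{-n}h(x,w),\qquad w\in D,\quad\tau\ge l^2/2.
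\end{equation}
For $|w-x|\le l/2$ this is the Euclidean bound on $G$, since $h(x,w)\ge c$
there. On the sphere $|w-x|=l/2$ the inequality holds for all $\tau>0$, so the
maximum principle extends it to the remaining $w$. By (\ref{upper}) with $l=R$,
\[
\int_{t/2}^\infty e^{-\tau/R^2}G(x,y,\tau)\,d\tau
\le CR^{2-n}e^{-N/(2\beta^2)}h(x,y).
\]
We fix $\beta$ so small that this is at most half of the right side of
(\ref{resolvent}) for all $N\ge1$. Then $G(x,y,\tau)\ge g^R(x,y)/t$ for some
$\tau\le t/2$. When extended by zero to negative times, $G(\cdot,y,\cdot)$ is a
nonnegative solution of the heat equation on $B(x,R)\times\R$. At most $CN$
applications of the parabolic Harnack inequality give
$G(x,y,t)\ge e^{-CN}G(x,y,\tau)$. With (\ref{resolvent}) this proves
(\ref{lower}).
\medskip

{\bf Step 4. Slow interior steps.}

Let $a>0$, $H=h_{V_{2a}}(x,\cdot)$ and $\kappa=1/(8A)$. Then
\[
\Delta H+\kappa a^{-2}1_{\{\rho<2a\}}H\le0 .
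\]
Hence both of the following are supermartingales:
\[
H(Z_\tau)1_{\{\tau<\zeta\}},\qquad
\exp\Big(\frac\kappa{a^2}\int_0^\tau1_{\{\rho(Z_l)<2a\}}\,dl\Big)
H(Z_\tau)1_{\{\tau<\zeta\}}.
\]
Put $b=\epsilon a^2$, where $\epsilon\le1/2$ will be fixed shortly. We split
$P_b=T_0+T_1$, where $T_0$ has the kernel
\[
G(z,w,b)\,1_{\{\rho(z)\ge a,\ |w-z|<a/2\}} .
\]
Clearly $T_0H\le P_bH\le H$. We claim that, for a suitable $\epsilon$, there is
a constant $\alpha\in(0,1/2)$ independent of $a$ such that
\begin{equation}\label{contract}
T_1H\le(1-2\alpha)H .
\end{equation}

Suppose first that $\rho(z)\ge a$. Let $S$ be the exit time from $B(z,a/2)$.
The probability $q$ that $S\le b$ depends only on $n$ and $\epsilon$, and
$q\le Ce^{-c/\epsilon}$. By rotation invariance, $Z_S$ is uniform on the sphere
and independent of $S$. Since $H$ is superharmonic,
\begin{equation}\label{fast}
{\bf E}_z[H(Z_S);\,S\le b]\le qH(z).
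\end{equation}
Every path which contributes to $T_1H(z)$ has $S\le b$. So optional stopping
gives $T_1H(z)\le qH(z)$.

Suppose next that $\rho(z)<a$, so that $T_1H(z)={\bf E}_z[H(Z_b);\,b<\zeta]$.
By the second supermartingale, the paths which stay in $\{\rho<2a\}$ contribute
at most $e^{-\kappa\epsilon}H(z)$. Any other path first hits $\{\rho=a\}$ at
some point $z_1$, and then leaves $B(z_1,a/2)$ before time $b$. By optional
stopping at these two times and (\ref{fast}), such paths contribute at most
$qH(z)$.

In both cases $T_1H\le(e^{-\kappa\epsilon}+Ce^{-c/\epsilon})H$. We fix
$\epsilon$ so small that this factor is less than $1$, and (\ref{contract})
follows.

On the other hand, on nonnegative functions,
\begin{equation}\label{shorten}
T_0\le CP_{b/2}.
\end{equation}
Indeed $G(z,w,b)\le(4\pi b)^{-n/2}$. If $\rho(z)\ge a$ and $|w-z|<a/2$, then
comparison with $B(z,a)$ gives $G(z,w,b/2)\ge cb^{-n/2}$.
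\medskip

{\bf Step 5. The backward Harnack inequality.}

Take $a=r/\Theta$, where $\Theta\ge1$ will be fixed below. Let $m$ be the
integer part of $t/(2b)$. Then $m\ge\Theta^2N/(4\epsilon)$ and $t-mb\ge r^2/2$.
Put
\[
\psi=G(x,\cdot,t-mb),\qquad
\phi(\xi)=\big[(T_1+\xi T_0)^m\psi\big](y).
\]
Thus $\phi$ is a polynomial in $\xi$ with nonnegative coefficients. By the
semigroup property and (\ref{shorten}),
\begin{equation}\label{phi}
\begin{aligned}
\phi(1)&=G(x,y,t),\\
\phi'(1)&=\sum_{i=0}^{m-1}\big[P_b^iT_0P_b^{m-1-i}\psi\big](y)
\le Cm\,G(x,y,t-b/2).
\end{aligned}
\end{equation}

By (\ref{upper}) we have $\psi\le Cr^{-n}H$. By (\ref{contract}) we have
$(T_1+\alpha T_0)H\le(1-\alpha)H$. Together with (\ref{super}), this gives
\[
\phi(\alpha)\le Cr^{-n}e^{-\alpha m}H(y)
\le r^{-n}e^{C\Theta N-\alpha m}\,h(x,y).
\]
We divide by (\ref{lower}). The factor $h(x,y)$, which carries the cost of the
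narrow passages, cancels:
\[
\phi(\alpha)/\phi(1)\le e^{C\Theta N-\alpha m}.
\]
Here $C$ is independent of $\Theta$, whereas $m\ge\Theta^2N/(4\epsilon)$. So we
can fix $\Theta$ such that $\phi(\alpha)/\phi(1)\le e^{-\alpha m/2}$.

The coefficients of $\phi/\phi(1)$ form a probability distribution with mean
$\phi'(1)/\phi(1)$. By Jensen's inequality,
$\phi(\alpha)/\phi(1)\ge\alpha^{\phi'(1)/\phi(1)}$. Therefore
\[
\frac{\phi'(1)}{\phi(1)}\ge\frac{\alpha\,m}{2\log(1/\alpha)}.
\]
Comparing with (\ref{phi}), we conclude that, under (\ref{radius}),
\begin{equation}\label{back}
G(x,y,t)\le C\,G(x,y,t-c_0r^2),\qquad c_0=\frac\epsilon{2\Theta^2}.
\end{equation}

Now let $r$ be as in the theorem. Condition (\ref{radius}) remains true when
$t$ is increased. So a bounded number of applications of (\ref{back}) gives
$G(x,y,t')\le CG(x,y,t)$ for some $t'\in[t+2r^2,t+3r^2]$. The parabolic Harnack
inequality on $B(x,r)\times(t-r^2,t']$ then proves (a).

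By (a) and interior estimates,
$|\partial_t^i\nabla_x^jG(x,y,t)|\le C_{i,j}r^{-2i-j}G(x,y,t)$. The chain rule
gives (b). Finally, locally uniform convergence of solutions of the heat
equation implies convergence of all derivatives, so (c) follows from (b). \qed

\section{Hamilton's gradient estimate on arbitrary domains}

On a closed manifold with $Ric\ge0$, Hamilton [H] proved that a solution of the
heat equation with $0<u\le M$ satisfies $t|\nabla\log u|^2\le\log(M/u)$.
Localized versions are given in [SZ], [Z] and [ATW]. The one in [SZ] says that
if $Ric\ge-r^{-2}$ on a relatively compact ball $B(x,r)$ and $0<u\le M$ on
$B(x,r)\times[t-r^2,t]$, then
\begin{equation}\label{SZ}
|\nabla\log u|(x,t)\le\frac Cr\Big(1+\log\frac M{u(x,t)}\Big).
\end{equation}
The solutions $e^{ax+a^2t}$ show that the logarithm cannot be replaced here by
its square root. We prove that the Dirichlet condition restores the square
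root, and even its coefficient, no matter what the boundary looks like. In this
section $C$ depends only on the dimension $n$.

\begin{theorem}\label{thham}
(a) (bounded data). Let $D$ be any domain in a complete manifold ${\bf M}$ with
$Ric\ge-K$, $K\ge0$. Let $u(\cdot,t)=P_tf$, where $0\le f\le M$ and
$f\not\equiv0$. Then for all $x\in D$ and $t>0$,
\[
|\nabla\log u|(x,t)\le\sqrt{\frac1t\log\frac M{u(x,t)}}
+C\Big(\frac1{\rho(x)}+\frac1{\sqrt t}+\sqrt K\Big).
\]

(b) ($L^2$ data). Let $D$ be any connected Riemannian manifold, complete or
not. Let $u(\cdot,t)=P_tf$, where $0\le f\in L^2(D)$ and $f\not\equiv0$.
Suppose that $r\le\sqrt t$, that $B(x,r)$ is relatively compact in $D$, and
that $Ric\ge-r^{-2}$ on this ball. Then
\[
|\nabla\log u|(x,t)\le
\sqrt{\frac1t\log^+\frac{\|f\|_2}{|B(x,r)|^{1/2}\,u(x,t)}}+\frac Cr .
\]
\end{theorem}

{\it Remark 3.1.} The coefficient $1$ of the leading term in (a) is optimal, as
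one sees from $D=\R^n$ with $f$ the indicator function of a half space. In (b)
nothing is assumed about the curvature outside one ball. For a bounded $C^2$
domain in a manifold and bounded $t$, part (a) with $f=G(\cdot,y,t/2)$ and the
two sided bounds quoted in [Z] give (\ref{main}).
\medskip

We reduce the theorem to a bound on the time derivative, for which no geometry
is needed. The computation in the next lemma is the familiar one behind the
action and the conserved energy of a Schr\"odinger bridge; see [CGP] and [CT].

\begin{lemma}\label{time}
Let $D$ be a connected Riemannian manifold, let $f,g\ge0$ be nonzero functions
with $\|f\|_2,\|g\|_2\le1$, and let $F(t)=\int gP_tf$. Then
$tF'(t)\le F(t)\log(1/F(t))$.
\end{lemma}

{\bf Proof.} The assertion is that $t\log F(t)$ is nonincreasing, and this
property passes to pointwise limits. So we may replace $D$ by a relatively
compact smooth subdomain, and then $f,g$ by $P_\epsilon f,P_\epsilon g$.

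For $0\le s\le t$ let $u=P_sf$ and $v=P_{t-s}g$. These functions are smooth up
to the boundary, and so is $\log(u/v)$, by Hopf's lemma. For every $s$,
\[
F(t)=\int uv,\qquad F'(t)=-\int\nabla u\cdot\nabla v .
\]
Put $\Phi(s)=\int uv\log(u/v)$. Integration by parts gives
\[
\begin{aligned}
\Phi'(s)&=\int(v\Delta u-u\Delta v)\log\frac uv+\int(v\Delta u+u\Delta v)\\
&=-\int uv\,\big(|\nabla\log u|^2+|\nabla\log v|^2\big)\le-2F'(t).
\end{aligned}
\]
Jensen's inequality for the probability density $uv/F$ shows that
\[
\Phi(0)\le F\log\frac{\|f\|_2^2}F,\qquad-\Phi(t)\le F\log\frac{\|g\|_2^2}F,
\]
where $F=F(t)$. Hence $2tF'\le\Phi(0)-\Phi(t)\le2F\log(1/F)$. \qed
\medskip

{\bf Proof of Theorem \ref{thham} (b).}

The local estimate of Li and Yau [LY] states that, for a positive solution $u$
on $B(x,r)\times(0,\infty)$ and $1<\alpha\le2$,
\begin{equation}\label{LY}
|\nabla\log u|^2\le\alpha\frac{u_t}u+\frac C{(\alpha-1)r^2}
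\qquad\text{on }B(x,r/2)\times[r^2/2,\infty).
\end{equation}
Let $q=\max\{u_t/u,0\}$ at $(x,t)$. The choice $\alpha-1=(1+r\sqrt q)^{-1}$
gives
\begin{equation}\label{LY2}
|\nabla\log u|(x,t)\le\sqrt q+C/r .
\end{equation}

It remains to bound $q$. For $s\le r^2$, the Harnack inequality which follows
from (\ref{LY}), with $\sqrt s$ in place of $r$, gives
$G(x,x,s)\le CG(z,x,2s)$ for $z\in B(x,\sqrt s/2)$. Integrating in $z$ and
using volume comparison, we find
\[
G(x,x,s)\le\frac C{|B(x,r)|}\Big(\frac{r^2}s\Big)^{n/2}.
\]
Let $L$ be the $\log^+$ term in the statement, and let $\tau=r^2/(L+2)$. The
function $g=G(x,\cdot,\tau)$ satisfies $\|g\|_2^2=G(x,x,2\tau)$ and
$\int gP_sf=u(x,s+\tau)$. We apply Lemma \ref{time} at time $t-\tau$ to
$f/\|f\|_2$ and $g/\|g\|_2$, and get
\[
(t-\tau)\,q\le L+\frac n4\log(L+2)+C .
\]
Since $t/(t-\tau)\le1+1/(L+1)$, it follows that
\[
tq\le L+C\log(L+2)\le(\sqrt L+C')^2 .
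\]
With (\ref{LY2}) and $r\le\sqrt t$, this proves (b).
\medskip

{\bf Proof of Theorem \ref{thham} (a).}

Now let $L=\log(M/u(x,t))$ and $r=\min\{\rho(x)/2,\sqrt t,K^{-1/2}\}$. Balls
are taken in ${\bf M}$. Write $u=u_1+u_2$, where $u_1$ has the initial value
$f1_{B(x,R)}$. The kernel $G$ is dominated by the heat kernel of ${\bf M}$. By
the Gaussian upper bound of [LY] and volume comparison,
\[
u_2(x,s)\le CM\exp\Big(CKt-\frac{R^2}{20t}\Big),\qquad0<s\le2t .
\]
Take $R^2=C_1t(1+L+Kt)$, with a dimensional constant $C_1\ge1$ so large that
the right side is at most $Me^{-L}/2=u(x,t)/2$. By (\ref{SZ}) and the Harnack
inequality,
\[
|\nabla u_2|(x,t)\le\frac Cr\sup_{B(x,r/2)\times[t-r^2/4,t]}u_2
\le\frac Cr\,u_2(x,t+r^2)\le\frac Cr\,u(x,t).
\]

To $u_1$ we apply (b). We have $u_1(x,t)\ge u(x,t)/2$, and its initial value
has $L^2$ norm at most $M|B(x,R)|^{1/2}$. Also
$|B(x,R)|\le e^{CR/r}|B(x,r)|$ and $R\le C\sqrt t\,(\sqrt L+\sqrt t/r)$. So the
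logarithm in (b) is at most
\[
L+CR/r\le\big(\sqrt L+C'\sqrt t/r\big)^2 .
\]
Hence $|\nabla u_1|\le(\sqrt{L/t}+C/r)\,u$ at $(x,t)$. Adding the bounds for
$u_1$ and $u_2$ proves (a). \qed

\section{The case of convex domains, and two counterexamples}

A convex domain in $\R^n$ need not be Gromov hyperbolic; a slab in $\R^3$ is an
example. Nevertheless it satisfies (\ref{main}), for an elementary reason. The
quotient of $G(x,y,t)$ by the Euclidean heat kernel is the probability that
$(1-s)x+sy+\sqrt t\,Y_s$ stays in $D$ for $0\le s\le1$, where $Y$ is the bridge
of $Z$ from $0$ to $0$. By convexity this probability is nonincreasing in $t$.
Hence $G_t/G\le|x-y|^2/(4t^2)$, and (\ref{LY2}) gives
\[
|\nabla_x\log G(x,y,t)|\le\frac{|x-y|}{2t}
+C(n)\Big(\frac1{\rho(x)}+\frac1{\sqrt t}\Big).
\]

{\it Example 4.1.} The term $d(x,y)/t$ cannot be omitted in the region
$\rho(x)\le\sqrt t$. Let $D$ be the unit disc and let $\rho(y)=\sqrt t$, so
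that $G(y,y,t)\ge c/t$. Integrating a bound $|\nabla_x\log G|\le C/\rho(x)$
along the circle $\rho=\sqrt t$ would give $G(-y,y,t)\ge e^{-C/\sqrt t}$. For
small $t$ this contradicts the Gaussian upper bound.
\medskip

{\it Example 4.2.} No single constant works in (\ref{main}) for all doubly
connected planar domains, or for all simply connected domains in $\R^n$ with
$n\ge3$. For $R\ge2$ let
\[
D_0=B(0,2R)\setminus\{z_2=0,\ z_1\le R\}.
\]
Let $D_\epsilon$ be obtained by opening the part of the wall where
$|z_1|<\epsilon$ if $n=2$, or where $|z_3|<\epsilon$ if $n\ge3$. In the first
case $D_\epsilon$ is doubly connected. In the second case it consists of two
half balls glued along a connected set, so it is simply connected. Sets of
codimension two are polar, so the heat kernels $G_\epsilon$ decrease to $G_0$
as $\epsilon\to0$.

Put $y=-e_2$, $x=e_2$ and $x'=e_1+e_2$. Along the segment $[x,x']$ we have
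$\rho\ge1$, and the inner distance to $y$ in $D_\epsilon$ is less than $3$. If
(\ref{main}) held on every $D_\epsilon$ with one constant $C$, then integrating
along the segment and letting $\epsilon\to0$ would give
\[
t\log\frac{G_0(x',y,t)}{G_0(x,y,t)}\le C(t+\sqrt t+3).
\]
Varadhan's formula $\lim_{t\to0}4t\log G_0=-d_0^2$ holds on any domain, with
$d_0$ the inner distance [No]. So we would have
$d_0(x,y)^2-d_0(x',y)^2\le12C$. But
\[
d_0(x,y)=2\sqrt{R^2+1},\qquad d_0(x',y)=\sqrt{R^2+1}+\sqrt{(R-1)^2+1},
\]
and the difference of the squares is unbounded as $R\to\infty$.

\begin{thebibliography}{CLW}

\bibitem[A1]{A1} A. Ancona, On strong barriers and an inequality of Hardy for
domains in $\R^n$, J. London Math. Soc. 34 (1986).

\bibitem[A2]{A2} A. Ancona, Negatively curved manifolds, elliptic operators,
and the Martin boundary, Ann. of Math. 125 (1987).

\bibitem[A3]{A3} A. Ancona, Th\'eorie du potentiel sur les graphes et les
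vari\'et\'es, Lecture Notes in Math. 1427, Springer, 1990.

\bibitem[ATW]{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang, Gradient estimate
and Harnack inequality on non-compact Riemannian manifolds, arXiv:0801.4708.

\bibitem[Ba]{Ba} R. Bamler, Entropy and heat kernel bounds on a Ricci flow
background, arXiv:2008.07093.

\bibitem[BC]{BC} R. Ba\~nuelos and T. Carroll, Conditioned Brownian motion and
hyperbolic geodesics in simply connected domains, Michigan Math. J. 40 (1993).

\bibitem[BHK]{BHK} M. Bonk, J. Heinonen and P. Koskela, Uniformizing Gromov
hyperbolic spaces, Ast\'erisque 270 (2001).

\bibitem[CGP]{CGP} Y. Chen, T. Georgiou and M. Pavon, On the relation between
optimal transport and Schr\"odinger bridges: a stochastic control viewpoint,
arXiv:1412.4430.

\bibitem[CLW]{CLW} X. Chen, X.-M. Li and B. Wu, Logarithmic heat kernel
estimates without curvature restrictions, arXiv:2106.02746.

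\bibitem[CT]{CT} G. Conforti and L. Tamanini, A formula for the time derivative
of the entropic cost and applications, arXiv:1912.10555.

\bibitem[FGS]{FGS} E. Fabes, N. Garofalo and S. Salsa, A backward Harnack
inequality and Fatou theorem for nonnegative solutions of parabolic equations,
Illinois J. Math. 30 (1986).

\bibitem[GH]{GH} F. Gehring and W. Hayman, An inequality in the theory of
conformal mapping, J. Math. Pures Appl. 41 (1962).

\bibitem[GS]{GS} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat
kernels in inner uniform domains, Ast\'erisque 336 (2011).

\bibitem[H]{H} R. Hamilton, A matrix Harnack estimate for the heat equation,
Comm. Anal. Geom. 1 (1993).

\bibitem[Hs]{Hs} E. Hsu, Estimates of derivatives of the heat kernel on a
compact Riemannian manifold, Proc. Amer. Math. Soc. 127 (1999).

\bibitem[KL]{KL} M. Kemper and J. Lohkamp, Potential theory on Gromov
hyperbolic spaces, arXiv:2203.16447.

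\bibitem[KLM]{KLM} P. Koskela, P. Lammi and V. Manojlovi\'c, Gromov
hyperbolicity and quasihyperbolic geodesics, arXiv:1204.4996.

\bibitem[LS]{LS} J. Lierl and L. Saloff-Coste, The Dirichlet heat kernel in
inner uniform domains: local results, compact domains and non-symmetric forms,
J. Funct. Anal. 266 (2014).

\bibitem[LY]{LY} P. Li and S.-T. Yau, On the parabolic kernel of the
Schr\"odinger operator, Acta Math. 156 (1986).

\bibitem[No]{No} J. Norris, Heat kernel asymptotics and the distance function
in Lipschitz Riemannian manifolds, Acta Math. 179 (1997).

\bibitem[NS]{NS} R. Neel and L. Sacchelli, Localized bounds on log-derivatives
of the heat kernel on incomplete Riemannian manifolds, arXiv:2212.09559.

\bibitem[Sh]{Sh} S.-J. Sheu, Some estimates of the transition density of a
nondegenerate diffusion Markov process, Ann. Probab. 19 (1991).

\bibitem[ST]{ST} D. Stroock and J. Turetsky, Upper bounds on derivatives of the
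logarithm of the heat kernel, Comm. Anal. Geom. 6 (1998).

\bibitem[SZ]{SZ} P. Souplet and Q. S. Zhang, Sharp gradient estimate and Yau's
Liouville theorem for the heat equation on noncompact manifolds, Bull. London
Math. Soc. 38 (2006).

\bibitem[Z]{Z} Q. S. Zhang, Some gradient estimates for the heat equation on
domains and for an equation by Perelman, Int. Math. Res. Not. (2006),
arXiv:math/0605518.

\end{thebibliography}

\end{document}
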